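\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defi}[1]{\textsf{#1}}

\title{A planar approach to the smoothability criterion of Erman and Velasco}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erman and Velasco gave rank conditions that every smoothable zero-dimensional scheme with Hilbert function $(1,d,e)$ satisfies. For $e=3$ they showed, with computer assistance, that these conditions are sufficient when $d\leq 8$, sufficient under a nondegeneracy hypothesis when $d\leq 11$, and insufficient when $d\geq 12$. We give a short proof of all these statements, by hand and in every characteristic other than two. The main step is an explicit pair of commuting matrices which deforms the given scheme to a subscheme of the plane. The bound $d\leq 11$ comes from solving $d$ homogeneous linear equations in $12$ unknowns.
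\end{abstract}

\maketitle

\section{Introduction}

A $0$-scheme is \defi{smoothable} if it is a flat limit of reduced $0$-schemes. Deciding smoothability is difficult already for local algebras whose maximal ideal has cube zero. Iarrobino and Emsalem~\cite{IE} and Shafarevich~\cite{Sh} used tangent spaces to show that, for many Hilbert functions, the generic such algebra is not smoothable. For Hilbert function $(1,4,3)$, Cartwright, Erman, Velasco and Viray~\cite{CEVV} found a Pfaffian which cuts out exactly the smoothable algebras. Erman and Velasco~\cite{EV} extended this to a criterion in terms of an invariant that they call the $\kappa$-vector. The purpose of this paper is to give a simpler proof of both directions of their criterion.

\subsection{Obstructions from the $\kappa$-vector}
Throughout, $k$ is an algebraically closed field of characteristic different from $2$. Let $\Gamma=\Spec R$, where $(R,\mathfrak m)$ is a finite local $k$-algebra with $\mathfrak m^3=0$. In the terminology of~\cite{EV}, $\Gamma$ has \defi{regularity two}. Put $d=\dim \mathfrak m/\mathfrak m^2$ and $e=\dim\mathfrak m^2$. Choose $x_1,\dots,x_d\in\mathfrak m$ lifting a basis of $\mathfrak m/\mathfrak m^2$, and a basis $z_1,\dots,z_e$ of $\mathfrak m^2\cong k^e$. Then
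\begin{equation}\label{eq:mult}
x_ix_j=\sum_{l=1}^e (A_l)_{ij}\,z_l
\end{equation}
for a tuple $\bA=(A_1,\dots,A_e)$ of linearly independent symmetric $d\times d$ matrices. Their span is the space of quadrics denoted $I_2^\perp$ in~\cite{EV}.

\begin{defn}[\cite{EV}]
For $0\leq j\leq e-1$, the entry $\kappa_j(\Gamma)=\kappa_j(\bA)$ of the \defi{$\kappa$-vector} is the rank of
\[
\psi_j(\bA)\colon k^d\otimes{\textstyle\bigwedge^{j}}k^e\to k^d\otimes{\textstyle\bigwedge^{j+1}}k^e,
\qquad w\otimes\omega\mapsto\sum_{l=1}^e A_lw\otimes(\omega\wedge z_l).
\]
\end{defn}

\begin{thm}[{\cite[Thm.\ 1.2]{EV}}]\label{thm:nec}
If $\Gamma$ is a smoothable $0$-scheme of regularity two with Hilbert function $(1,d,e)$, then
\begin{align}
\kappa_j(\Gamma)&\leq (d+e)\binom{e-1}{j}\qquad\text{for }1\leq j\leq e-1,\tag{*}\label{eq:star}\\
\kappa_1(\Gamma)&\leq (e-1)d+\binom e2.\tag{**}\label{eq:starstar}
\end{align}
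\end{thm}

\subsection{The converse in low degree}
The harder half of the criterion concerns nets of quadrics, that is, the case $e=3$.

\begin{thm}[{\cite[Thm.\ 1.4]{EV}}]\label{thm:suf}
Consider the $0$-schemes $\Gamma$ of regularity two with Hilbert function $(1,d,3)$ which satisfy \eqref{eq:star} and \eqref{eq:starstar}.
\begin{enumerate}
\item If $d\leq 8$, every such $\Gamma$ is smoothable.
\item If $d\leq 11$, such a $\Gamma$ is smoothable provided that the span of $A_1,A_2,A_3$ contains a nonsingular matrix.
\item If $d\geq 12$, some such $\Gamma$ is not smoothable.
\end{enumerate}
\end{thm}

In~\cite{EV}, the first theorem is stated in characteristic different from $2$ and $3$, and the second in characteristic $0$.

\subsection{Comparison with earlier work}
The only proof of Theorem~\ref{thm:suf} that we know of is the original one, which compares the dimensions of two loci. It bounds the dimension of the smoothable locus by a Macaulay2 computation for each $4\leq d\leq 11$. It studies the locus defined by \eqref{eq:starstar} using generic perfection of Pfaffian ideals and a theorem of Brennan, Pinto and Vasconcelos~\cite{BPV}. It then handles nets of singular quadrics by a Gr\"obner degeneration and a second Macaulay2 computation. The first of these computational methods is still in use; see~\cite{Zhao}.

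We construct the deformations instead. For a net $(I,B,C)$, condition \eqref{eq:starstar} says that $[B,C]$ has rank at most two. For a general such net with $d\leq 11$, we add four rows and columns to $B$ and $C$ so that they commute. The enlarged matrices define a subscheme of $\mathbb A^2$ which degenerates to $\Gamma$, and subschemes of $\mathbb A^2$ are smoothable by Fogarty's theorem. Apart from standard linear algebra and dimension theory, that theorem is the only result we quote. Two further steps become shorter: one linear space of Hankel matrices replaces the Gr\"obner computation, and \eqref{eq:starstar} is proved by writing down vectors in the kernel of $\psi_1$.

Several ingredients are not new, although we prove them here. From~\cite{EV} we take the parametrization in \S\ref{sec:smoothable}, the argument for \eqref{eq:star}, the reduction of part (1) to part (2) by a codimension estimate, and the dimension count for part (3). The commutator formula in Lemma~\ref{lem:nets} goes back to Barth~\cite{Barth} and Strassen~\cite{Str}; see \cite[\S3]{Ott}. Lemma~\ref{lem:dense} is a form of a known irreducibility theorem; see \cite{BPV}, \cite{Bas} and \cite[\S7]{Ott}. The idea of enlarging matrices to make them commute appears in work on tensor rank~\cite{Str} and on cubature~\cite{DST}. Commuting matrices with a cyclic vector are a standard tool for Hilbert schemes, used for example in~\cite{GKS}.

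\subsection{Outline of paper}
After fixing notation in \S\ref{sec:background}, we describe the tuples that come from smoothable algebras in \S\ref{sec:smoothable}. The planar deformation is built in \S\ref{sec:planar}. Two dimension estimates in \S\ref{sec:degenerate} take care of the nets which \S\ref{sec:planar} does not reach. The theorems are proved in \S\ref{sec:proofs}.

\section{Background and Notation}\label{sec:background}

\subsection{Smoothable algebras}
Algebras are commutative, associative and unital, and their bases begin with $1$. An $n$-dimensional algebra is smoothable exactly when its multiplication table, in one and hence in every basis, lies in the Zariski closure of the tables of algebras isomorphic to $k^n$. See~\cite{Poonen} for the space of tables and its relation to the Hilbert scheme. We use the irreducibility of the Hilbert scheme of points in $\mathbb A^2$ in the following form.

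\begin{thm}[Fogarty \cite{Fog}]\label{thm:fogarty}
Every finite-dimensional quotient of $k[x,y]$ is smoothable.
\end{thm}

\subsection{Spaces of matrices}
Let $\Sy$ be the space of symmetric $d\times d$ matrices, and let $N=\binom{d+1}2$ be its dimension. The matrices of corank $c$ have codimension $\binom{c+1}{2}$ in $\Sy$. Among skew-symmetric $m\times m$ matrices, those of rank at most $2r$ (where $2r\leq m$) form an irreducible variety of codimension $\binom{m-2r}2$. Each component of the preimage of this variety under a morphism from an affine space therefore has codimension at most $\binom{m-2r}{2}$.

The group $G=GL_d\times GL_e$ acts on $\Sy^e$, by simultaneous congruence and by taking linear combinations. We define $\kappa_j(\bA)$ for every $\bA\in\Sy^e$, whether or not the $A_l$ are independent. It is $G$-invariant and lower semicontinuous. Directly from the definition,
\begin{equation}\label{eq:kernel}
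\ker\psi_1(\bA)=\{(w_1,\dots,w_e)\in (k^d)^e : A_iw_j=A_jw_i\text{ for all }i<j\}.
\end{equation}
When $e=3$ we assume $d\geq 2$, as is forced by the Hilbert function $(1,d,3)$.

\begin{lemma}\label{lem:nets}
Let $e=3$. The triples satisfying \eqref{eq:star} and \eqref{eq:starstar} form the set
\[
\Xi=\{\bA\in\Sy^3:\kappa_1(\bA)\leq 2d+2\},
\]
and each component of $\Xi$ has codimension at most $\binom{d-2}2$. Moreover, for $B,C\in\Sy$ we have $\kappa_1(I,B,C)=2d+\rank[B,C]$.
\end{lemma}

\begin{proof}
In suitable bases $\psi_1(\bA)$ is the skew-symmetric $3d\times3d$ matrix
\[
\begin{pmatrix}0&A_3&-A_2\\-A_3&0&A_1\\A_2&-A_1&0\end{pmatrix}.
\]
This gives the codimension bound and shows that $\kappa_1$ is even. So \eqref{eq:starstar}, which reads $\kappa_1\leq 2d+3$, defines $\Xi$. It implies \eqref{eq:star}, since $\kappa_2\leq d$ always. For $(I,B,C)$, the equations \eqref{eq:kernel} become $w_2=Bw_1$, $w_3=Cw_1$ and $[B,C]w_1=0$.
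\end{proof}

\section{Smoothable tuples of quadrics}\label{sec:smoothable}

For $\bA\in\Sy^e$, let $R_{\bA}$ be the algebra with basis $1,x_1,\dots,x_d,z_1,\dots,z_e$ in which \eqref{eq:mult} holds and $x_iz_l=z_lz_m=0$. The set
\[
\Sigma=\{\bA\in\Sy^e: R_{\bA}\text{ is smoothable}\}
\]
is closed and $G$-stable. If $R$ is any algebra with a basis $1,x_1,\dots,x_d,z_1,\dots,z_e$, its \defi{quadratic part} is the tuple $\bA$ for which \eqref{eq:mult} holds modulo the linear span of $1,x_1,\dots,x_d$.

\begin{lemma}\label{lem:degenerate}
The quadratic part $\bA$ of a smoothable algebra $R$ lies in $\Sigma$.
\end{lemma}

\begin{proof}
The table of $R$ in the basis $1,tx_i,t^2z_l$ is polynomial in $t$, and its value at $t=0$ is the table of $R_{\bA}$.
\end{proof}

For $a=(a_1,\dots,a_e)\in (k^d)^e$, put $D_l=\diag(a_l)$ and
\[
\bA(a)=(D_1-a_1a_1^T,\ \dots,\ D_e-a_ea_e^T).
\]

\begin{lemma}\label{lem:param}
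The set $\Sigma$ is contained in the closure of $\bigcup_a G\cdot\bA(a)$. In particular, $\dim\Sigma\leq d^2+de+e^2-1$.
\end{lemma}

\begin{proof}
The quadratic part depends continuously on the table, and the quadratic part of $R_\bA$ is $\bA$. So it suffices to consider the quadratic part, in an arbitrary basis, of the algebra of functions on $1+d+e$ points. Its $G$-orbit is unaffected by an invertible affine change of the $x_i$ or by a new choice of the $z_l$.

Choose points $p_0,\dots,p_d$ on which $1,x_1,\dots,x_d$ remain linearly independent, and make an affine change so that $x_i(p_j)=\delta_{ij}$. Call the other points $p'_1,\dots,p'_e$. Put $(a_l)_i=x_i(p'_l)$, and let $-z_l$ be the indicator function of $p'_l$. Evaluating at each point shows that
\[
x_ix_j=\delta_{ij}x_i+\sum_{l=1}^e (D_l-a_la_l^T)_{ij}\,z_l,
\]
so the quadratic part is $\bA(a)$. The dimension bound follows because a one-dimensional group of scalars in $G$ acts trivially.
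\end{proof}

\section{Planar algebras and nets of quadrics}\label{sec:planar}

In this section and the next, $e=3$. We first build the deformation from one linear relation, and then show that such a relation is available when $d\leq 11$.

\begin{lemma}\label{lem:planar}
Let $B,C\in\Sy$, $u,v\in k^d$ and $\alpha,\beta,\gamma,\delta\in k$. Suppose that
\begin{enumerate}
\item[(a)] $[B,C]=vu^T-uv^T$;
\item[(b)] $(B^2-\alpha C-\beta I)\,v=(C^2-\gamma B-\delta I)\,u$;
\item[(c)] no proper subspace of $k^d$ containing $u$ and $v$ is stable under both $B$ and $C$.
\end{enumerate}
Then $(I,B,C)$ is the quadratic part of a quotient of $k[x,y]$, and hence lies in $\Sigma$.
\end{lemma}

\begin{proof}
Set
\begin{gather*}
p=Cu+\alpha v,\qquad q=Bv+\gamma u,\\
2h=u^Tv+\alpha\gamma,\qquad r=u^Tq+\alpha\delta,\qquad s=v^Tp+\beta\gamma.
\end{gather*}
Then (b) says that $Bq+\delta u=Cp+\beta v$. On $W=k\eps_0\oplus k\eps_1\oplus k^d\oplus k\eps_2\oplus k\eps_3$ consider
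\[
X=\begin{pmatrix}
0&\beta&p^T&h&r\\
1&0&0&0&h\\
0&u&B&0&p\\
0&\alpha&u^T&0&\beta\\
0&0&0&1&0
\end{pmatrix},\qquad
Y=\begin{pmatrix}
0&h&q^T&\delta&s\\
0&0&v^T&\gamma&\delta\\
0&0&C&v&q\\
1&0&0&0&h\\
0&1&0&0&0
\end{pmatrix}.
\]
Block multiplication gives
\[
XY=\begin{pmatrix}
h&r&(Cp+\beta v)^T&s&\beta\delta+p^Tq+h^2\\
0&2h&q^T&\delta&s\\
0&p&BC+uv^T&q&Bq+\delta u\\
0&\beta&p^T&2h&r\\
1&0&0&0&h
\end{pmatrix}.
\]
The product $YX$ has the same entries, except that its central block is $CB+vu^T$ and the vectors $Cp+\beta v$ and $Bq+\delta u$ trade places. By (a) and (b), $X$ and $Y$ commute.

The subspace $k[X,Y]\eps_0$ contains $\eps_1=X\eps_0$, $\eps_2=Y\eps_0$ and $\eps_3=X\eps_2-h\eps_0$. Its intersection with $k^d$ therefore contains $u$ and $v$ and is stable under $B$ and $C$. By (c), $k[X,Y]\eps_0=W$. Thus $f\mapsto f(X,Y)\eps_0$ identifies $W$ with a quotient of $k[x,y]$, in which $\eps_0=1$, $\eps_1=x$ and $\eps_2=y$.

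Give $W$ the symmetric bilinear form whose Gram matrix is block antidiagonal with blocks $1,1,I,1,1$. Reversing the order of the block rows makes $X$ and $Y$ symmetric, so they are self-adjoint for this form. Hence so is multiplication by any element of $W$. For $w,w'\in k^d$, the coefficients of $\eps_3,\eps_2,\eps_1$ in the product $ww'$ are therefore
\[
\langle ww',1\rangle=w^Tw',\qquad
\langle ww',x\rangle=\langle w,Xw'\rangle=w^TBw',\qquad
\langle ww',y\rangle=\langle w,Yw'\rangle=w^TCw'.
\]
Take for $x_1,\dots,x_d$ the standard basis of $k^d$, and let $(z_1,z_2,z_3)=(\eps_3,\eps_2,\eps_1)$. The quadratic part of $W$ is then $(I,B,C)$. It lies in $\Sigma$ by Theorem~\ref{thm:fogarty} and Lemma~\ref{lem:degenerate}.
\end{proof}

\begin{prop}\label{prop:eleven}
Let $d\leq 11$ and $B,C\in\Sy$. If $B$ has distinct eigenvalues and $\rank[B,C]\leq2$, then $(I,B,C)\in\Sigma$.
\end{prop}

\begin{proof}
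The eigenvectors of $B$ form an orthogonal basis, so after an orthogonal change of coordinates $B$ is diagonal. A skew-symmetric matrix of rank at most two has the form $vu^T-uv^T$. Hence $(B,C)$ belongs to the family
\[
B=\diag(b),\qquad C_{ii}=c_i,\qquad C_{ij}=t\,\frac{v_iu_j-u_iv_j}{b_i-b_j}\quad(i\neq j),
\]
in which $[B,C]=t(vu^T-uv^T)$. The parameters $(b,c,u,v,t)$ range over the open set $U\subseteq k^{4d+1}$ where the $b_i$ are distinct. Since $\Sigma$ is closed, it is enough to treat a general point of $U$. There $t\neq0$ and all $u_i\neq 0$. In particular $u$ is a cyclic vector for $B$, and (c) holds.

Let $Q$ be the six-dimensional space of polynomials in $x,y$ of degree at most two. For $f\in Q$, define $f(B,C)$ by substituting $\frac12(BC+CB)$ for $xy$; this rule is compatible with affine changes of $x,y$. Each point of $U$ gives a linear map
\[
\Phi\colon Q\oplus Q\to k^d,\qquad (f,g)\mapsto f(B,C)v-g(B,C)u.
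\]
Call $(f,g)$ \emph{good} if the degree two parts of $f$ and $g$ span the same space as the squares of two independent linear forms. This is an open condition: it says that they span a line which meets the conic of squares in $\mathbb P^2$ transversally.

We claim that $\ker\Phi$ contains a good pair at a general point of $U$. Consider first a point with $t=0$, $u_i=b_i^2$ and $v_i=c_i^2$. There $\Phi(f,g)$ is the list of values of $fy^2-gx^2$ at the points $(b_i,c_i)$. The polynomial $fy^2-gx^2$ is zero only when $(f,g)$ is a scalar multiple of $(x^2,y^2)$, so these polynomials form a space of dimension $11$. As $d\leq11$, general points $(b_i,c_i)$ impose independent conditions on this space. Thus $\Phi$ is surjective, and its kernel contains the good pair $(x^2,y^2)$. Over the open subset of $U$ where $\Phi$ is surjective, the kernels form a vector bundle. The good pairs are a nonempty open subset of this bundle, so their image is dense in $U$. This proves the claim.

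It remains to put a good pair in normal form. We may apply one element of $GL_2$ to both $(f,g)$ and $(u,v)$, which multiplies $\Phi(f,g)$ and $vu^T-uv^T$ by its determinant. We may also apply one invertible affine change to both $(x,y)$ and $(B,C)$, which multiplies $[B,C]$ by a nonzero scalar. These operations preserve (c), the equation $\Phi(f,g)=0$, and the $G$-orbit of $(I,B,C)$. Use them to make the degree two parts of $f,g$ equal to $x^2,y^2$, and then complete the squares, so that
\[
f=x^2-\alpha y-\beta,\qquad g=y^2-\gamma x-\delta.
\]
Now (b) holds, and multiplying $u$ and $v$ by a common nonzero scalar gives (a). Lemma~\ref{lem:planar} applies.
\end{proof}

\begin{remark}
The following picture suggested the matrices $X$ and $Y$, but the proofs do not use it. Equation (a) occurs in Barth's description~\cite{Barth} of rank two bundles $F$ on $\mathbb P^2$ with $c_1=0$ and $c_2=d$. For these, $\chi(F(2))=12-d$ and $c_2(F(2))=d+4$. So for $d\leq 11$ one expects a section of $F(2)$ vanishing on a planar scheme of degree $d+4$, and $W$ is modelled on its coordinate ring. Sections of $F(1)$ play a similar role in Ottaviani's work on secant varieties~\cite{Ott}.
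\end{remark}

\section{Degenerate nets}\label{sec:degenerate}

Proposition~\ref{prop:eleven} requires a nonsingular quadric and distinct eigenvalues. The two lemmas of this section bound the loci where these requirements fail.

\begin{lemma}\label{lem:dense}
The pairs in which $B$ has distinct eigenvalues are dense in
\[
\mathcal C=\{(B,C)\in\Sy^2:\rank[B,C]\leq 2\}.
\]
\end{lemma}

\begin{proof}
Each component of $\mathcal C$ has dimension at least $2N-\binom{d-2}2=N+3d-3$. We show that the pairs in which $B$ has a repeated eigenvalue form a set of smaller dimension.

Fix $B$, and let $\rho$ be the rank of $K\mapsto[B,K]$ on skew-symmetric matrices. The orbit of $B$ under the orthogonal group has dimension $\rho$, because the Cayley transform identifies a neighborhood of $0$ in the kernel with a neighborhood of $I$ in the stabilizer. Since $\tr([B,K]C)=-\tr(K[B,C])$, the map $C\mapsto[B,C]$ on $\Sy$ also has rank $\rho$. The skew-symmetric matrices of rank at most two form a variety of dimension $2d-3$. So the part of $\mathcal C$ lying over the orbit of $B$ has dimension at most
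\[
\rho+(N-\rho)+(2d-3)=N+2d-3.
\]

Similar symmetric matrices are orthogonally similar. Indeed, if $B$ and $gBg^{-1}$ are symmetric, then $g^Tg$ commutes with $B$. It has a square root $\sigma$ which is a polynomial in $g^Tg$, and we may replace $g$ by the orthogonal matrix $g\sigma^{-1}$. Hence each characteristic polynomial accounts for only finitely many orbits. The characteristic polynomials with a repeated root form a variety of dimension $d-1$, so the corresponding part of $\mathcal C$ has dimension at most $N+3d-4$.
\end{proof}

Following~\cite{EV}, call a triple \defi{purely singular} if all of its linear combinations are singular. The next bound agrees with the values computed in~\cite{EV} for $4\leq d\leq 8$. For the analogous question about pencils, see~\cite{Wat}.

\begin{lemma}\label{lem:singular}
The closed set $P\subseteq\Sy^3$ of purely singular triples has codimension at least $2d+1$.
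\end{lemma}

\begin{proof}
Fix $A_1$ of corank $c\geq1$. After a congruence, $A_1=\diag(0_c,I_{d-c})$. If $(A_1,A_2,A_3)\in P$, then $A_2$ and $A_3$ lie in the closed cone
\[
Z=\{M\in\Sy:\det(\lambda A_1+M)=0\text{ for all }\lambda\in k\}.
\]
Let $H\subseteq\Sy$ be the space of Hankel matrices $M=(m_{i+j-1})$ with $m_l=0$ unless $c\leq l\leq d$. For nonzero $M\in H$, let $l$ be the largest index with $m_l\neq0$. Then $M$ vanishes outside its upper left $l\times l$ block, and this block has $m_l$ along its antidiagonal and zeros below it. Since $l\geq c$, the coefficient of $\lambda^{d-l}$ in $\det(\lambda A_1+M)$ is $\pm m_l^{\,l}\neq0$. So $Z\cap H=\{0\}$, and the cone $Z$ has codimension at least $\dim H=d-c+1$.

Letting $A_1$ vary, the part of $P$ where $A_1$ has corank $c$ has codimension at least
\[
\binom{c+1}2+2(d-c+1)=2d+1+\frac{(c-1)(c-2)}{2}\geq 2d+1.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:nec} and \ref{thm:suf}}\label{sec:proofs}

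\begin{proof}[Proof of Theorem~\ref{thm:nec}]
By Lemma~\ref{lem:param} and semicontinuity, we may assume that $\bA=\bA(a)$ with $D_1$ invertible.

As an element of $\Sy\otimes k^e$, the tuple $\bA(a)$ is a sum of $d+e$ tensors $M\otimes z$ with $\rank M\leq1$: one for each diagonal position and one for each $a_la_l^T$. The map $\psi_j$ is linear in $\bA$, and $\psi_j(M\otimes z)=M\otimes(-\wedge z)$ has rank at most $\binom{e-1}j$. This proves \eqref{eq:star}.

Next note that $a_i^TD_j=a_j^TD_i$. So the vectors $w\in k^d$ with $a_i^TD_jw=0$ for all $i\neq j$ form a space of dimension at least $d-\binom e2$. For such $w$ and $i\neq j$,
\[
A_iD_jw=D_iD_jw=A_jD_iw.
\]
By \eqref{eq:kernel}, the injective map $w\mapsto(D_1w,\dots,D_ew)$ sends this space into $\ker\psi_1(\bA)$. Hence $\kappa_1(\bA)\leq ed-d+\binom e2$, which is \eqref{eq:starstar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suf}]
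Let $d\leq 11$. By Lemma~\ref{lem:nets}, every triple in $\Xi\setminus P$ is $G$-equivalent to some $(I,B,C)$ with $(B,C)\in\mathcal C$. Since $\Sigma$ is closed and $G$-stable, Proposition~\ref{prop:eleven} and Lemma~\ref{lem:dense} give $\Xi\setminus P\subseteq\Sigma$. This is part (2).

If $d\leq8$, then $\binom{d-2}2<2d+1$. By Lemmas~\ref{lem:nets} and~\ref{lem:singular}, no component of $\Xi$ lies in $P$. So $\Xi=\overline{\Xi\setminus P}\subseteq\Sigma$, which is part (1).

Finally let $d\geq 12$. Choose diagonal $B,C$ with $I,B,C$ linearly independent, and let $\Xi_0$ be a component of $\Xi$ through $(I,B,C)$. By Lemmas~\ref{lem:nets} and~\ref{lem:param},
\[
\dim\Xi_0\geq 3N-\binom{d-2}2=d^2+4d-3>d^2+3d+8\geq\dim\Sigma.
\]
A general $\bA\in\Xi_0$ is therefore a linearly independent triple outside $\Sigma$, and $\Gamma=\Spec R_\bA$ proves part (3).
\end{proof}

\begin{remark}
Erman and Velasco ask whether the nonsingularity hypothesis in part (2) can be dropped for $d=9,10,11$. The argument above does not settle this, since $\binom{d-2}2>2d+1$ in those cases.
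\end{remark}

\begin{thebibliography}{99}

\bibitem{Barth} W.~Barth, \emph{Moduli of vector bundles on the projective plane}, Invent. Math. \textbf{42} (1977), 63--91.

\bibitem{Bas} R.~Basili, \emph{On the irreducibility of varieties of commuting matrices}, J. Pure Appl. Algebra \textbf{149} (2000), 107--120.

\bibitem{BPV} J.~P. Brennan, M.~V. Pinto and W.~V. Vasconcelos, \emph{The Jacobian module of a Lie algebra}, Trans. Amer. Math. Soc. \textbf{321} (1990), 183--196.

\bibitem{CEVV} D.~A. Cartwright, D.~Erman, M.~Velasco and B.~Viray, \emph{Hilbert schemes of 8 points}, Algebra Number Theory \textbf{3} (2009), 763--795.

\bibitem{DST} I.~Degani, J.~Schiff and D.~Tannor, \emph{Commuting extensions and cubature formulae}, arXiv:math/0408076.

\bibitem{EV} D.~Erman and M.~Velasco, \emph{A syzygetic approach to the smoothability of zero-dimensional schemes}, Adv. Math. \textbf{224} (2010), 1143--1166; arXiv:0812.3342.

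\bibitem{Fog} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem{GKS} M.~Ga{\l}\c{a}zka, H.~Keneshlou and K.~\v{S}ivic, \emph{Components of Hilbert schemes of low degree and smoothable algebras}, arXiv:2512.09428.

\bibitem{IE} A.~Iarrobino and J.~Emsalem, \emph{Some zero-dimensional generic singularities; finite algebras having small tangent space}, Compositio Math. \textbf{36} (1978), 145--188.

\bibitem{Ott} G.~Ottaviani, \emph{Symplectic bundles on the plane, secant varieties and L\"uroth quartics revisited}, arXiv:math/0702151.

\bibitem{Poonen} B.~Poonen, \emph{The moduli space of commutative algebras of finite rank}, J. Eur. Math. Soc. \textbf{10} (2008), 817--836.

\bibitem{Sh} I.~R. Shafarevich, \emph{Deformations of commutative algebras of class 2}, Leningrad Math. J. \textbf{2} (1991), 1335--1351.

\bibitem{Str} V.~Strassen, \emph{Rank and optimal computation of generic tensors}, Linear Algebra Appl. \textbf{52/53} (1983), 645--685.

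\bibitem{Wat} W.~C. Waterhouse, \emph{The codimension of singular matrix pairs}, Linear Algebra Appl. \textbf{57} (1984), 227--245.

\bibitem{Zhao} C.~Zhao, \emph{The one-step Shafarevich gap in embedding dimension five}, arXiv:2606.22368.

\end{thebibliography}

\end{document}
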